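\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\partial}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\Rd}{\dot{\mathcal R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Analytic torsion on CR manifolds via an exact trace formula]
{Analytic torsion on CR manifolds with $S^1$ action via an exact trace formula}
\author{Claude}
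\date{Autonomous unpublished manuscript}


\begin{abstract}
Hsiao and Huang determined the asymptotics of the Fourier components of the
analytic torsion of a compact strongly pseudoconvex CR manifold with a
transversal CR $S^1$ action. We give a short proof of their theorem that uses
no heat kernel. We compute the zeta function with a test function whose Fourier
transform has compact support. The corresponding trace at scale $s$ on the
$m$-th Fourier component is given exactly by finitely many smooth functions of
$(s,ms^2)$. Taylor's formula then replaces the uniform heat expansions, and one
change of variables accounts for the exceptional orbits.
\end{abstract}

\maketitle

\section{Introduction}

The holomorphic analytic torsion of Ray and Singer \cite{RS} is a weighted
product of regularized determinants of Kodaira Laplacians. Bismut and Vasserot
\cite{BV} found its leading behavior for the powers $L^m$ of a positive line
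bundle; a textbook account is \cite[Sect.~5.5]{MM}. Their theorem has been
extended to families by Puchol \cite{P} and to sequences of line bundles by Liu,
Ma, Marinescu and Wang \cite{LMMW}.

The link with CR geometry is the unit circle bundle $X$ of $L^*$. Forms with
values in $L^m$ correspond to forms on $X$ of weight $m$ under rotation of the
fibers, and the Kodaira Laplacian becomes the Fourier component $\Box_{b,m}$ of
the Kohn Laplacian. The operator $\Box_{b,m}$ still makes sense when the circle
action is only locally free, so that $X/S^1$ is an orbifold. Hsiao and Huang
\cite{HH} defined the torsion in this generality and extended the
Bismut--Vasserot formula to it. Finski \cite{F} later obtained a complete
asymptotic expansion on orbifolds, whose logarithmic part was computed by
K\"ohler \cite{K}. For further work on the torsion of CR manifolds see
\cite{HHS}.

The aim of this paper is a short, self-contained proof of the theorem of Hsiao
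and Huang. We do not address the lower order terms of \cite{F,K}.

\subsection{The difficulty}

The proofs in \cite{BV,MM,HH,F} study the trace of $e^{-\frac tm\Box_{b,m}}$ or
of its complex analogue. Its limit for fixed $t$ does not determine the torsion.
One also needs its expansion as $t\to0^+$ down to the constant term, with a
remainder uniform in $m$. Moreover, that constant term must converge with a
rate, because it gets multiplied by $\log m$. In \cite{HH} the expansion comes
from local heat kernel asymptotics, a global parametrix following \cite{CHT},
and Gaussian estimates in the distance to the exceptional orbits. In \cite{F} it
comes from the analytic localization of \cite{BL,MM}, which compares the heat
kernel with that of a rescaled operator on $\C^n$ and estimates the error.

However, the zeta function can be recovered from the traces of
$f(s\sqrt{\Box_{b,m}})$ for test functions $f$ other than the Gaussian. If the
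Fourier transform of $f$ has compact support, this operator only sees balls of
radius $O(s)$. After dilating such a ball to unit size, the Kohn Laplacian
depends smoothly on $(s,ms^2)$, including at $s=0$. This leads to the identity
\begin{equation}\label{e-intro}
s^{2n}\Tr^{(q)}\big[f(s\sqrt{\Box_{b,m}})\big]
=\sum_{g}g^{-m}\,\Phi_{q,g}(s,ms^2),
\end{equation}
where $g$ runs over finitely many roots of unity and the $\Phi_{q,g}$ are smooth
and independent of $m$. There is no remainder. Putting $s=t/\sqrt m$ gives at
once the limit for fixed $t$, the uniform expansion at $t=0$ and the rate. The
same identity bounds the number of eigenvalues, which together with the spectral
gap controls large $t$.

Several ideas are taken from earlier work. The division by $m$, the use of the
spectral gap and the final evaluation by the Riemann zeta function are those of
\cite{BV}. The wave equation calculus is that of \cite{CGT}. It is combined with
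rescaling in \cite{BL,MM,F}, and it is applied to determinants in towers of
coverings in \cite{De}. Smoothness of dilated kernels at $s=0$ is the principle
behind Connes' tangent groupoid \cite{Co}; see \cite{Mo} for its use with
regularized traces. Lemma~\ref{l-mean} is a variable coefficient form of the
mean value property in \cite{S}. Dilating the directions normal to a fixed point
set is the usual device in equivariant heat expansions \cite{Do,F}. The density
of Landau levels entered complex geometry in \cite{Dem}, and asymptotic
expansions for general functions of magnetic Laplacians are proved in \cite{Ko}.
Our contribution is the exact form \eqref{e-intro} and the observation that the
torsion can be read off from it directly.

\subsection{Main result}

Let $X$ be a compact connected strongly pseudoconvex CR manifold of dimension
$2n+1$, $n\ge1$, with a transversal CR $S^1$ action generated by $T$. As in
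\cite{HH}, we assume that at least one orbit is free. Let $\omega_0$ be the real
one form that vanishes on $T^{1,0}X\oplus T^{0,1}X$ and has $\omega_0(T)=-1$.
Let $E$ be a rigid CR vector bundle, and fix rigid Hermitian metrics on $E$ and
$\C TX$ as in Section~\ref{s-setup}. Define the positive endomorphism $\Rd$ of
$T^{1,0}X$ by
\[
i\,d\omega_0(U,\ol W)=\langle\,\Rd U\,|\,W\,\rangle,\qquad U,W\in T^{1,0}X.
\]

Let $\Box_{b,m}$ be the Kohn Laplacian on the $E$-valued $(0,\bullet)$ forms $u$
with $Tu=imu$. Let $\Pi_m^\perp$ be the orthogonal projection onto
$(\Ker\Box_{b,m})^\perp$, and let $N$ be multiplication by the form degree. The
function
\begin{equation}\label{e-theta}
\theta_{b,m}(z)=-\STr\big[N\,\Box_{b,m}^{-z}\,\Pi_m^\perp\big],\qquad \re z>n,
\end{equation}
has a meromorphic continuation that is regular at $0$. (For large $m$, the only
case we need, this is proved in Section~\ref{s-mellin}.) The $m$-th Fourier
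component of the analytic torsion is $\exp(-\frac12\theta_{b,m}'(0))$.

\begin{theorem}[Hsiao--Huang {\cite[Theorem 1.1]{HH}}]\label{t-main}
As $m\to+\infty$,
\begin{equation}\label{e-main}
\theta_{b,m}'(0)=\frac{\rk E}{4\pi}\int_X
\log\det\Big(\frac{m\Rd}{2\pi}\Big)\,
e^{-m\frac{d\omega_0}{2\pi}}\wedge(-\omega_0)+o(m^n).
\end{equation}
\end{theorem}

Section~\ref{s-prelim} fixes notation and states the textbook facts that we use.
Section~\ref{s-trace} proves \eqref{e-intro} and the eigenvalue bounds.
Section~\ref{s-mellin} expresses $\theta_{b,m}$ through $f$, and
Section~\ref{s-asymp} completes the proof of Theorem~\ref{t-main}.

\section{Preliminaries}\label{s-prelim}

\subsection{Standard notations and facts}

We write $\N_0=\{0,1,2,\dots\}$, $B_r=\{w\in\R^{2n};\,\abs w<r\}$ and
$\Delta=-\sum_l\pr_{w_l}^2$. The Sobolev spaces of $\R^{2n}$ are denoted by
$H^j$. For $J\subset\{1,\dots,n\}$, $1_J\in\N_0^n$ is the indicator vector of
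$J$. The trace in form degree $q$ is $\Tr^{(q)}$, and
$\STr=\sum_q(-1)^q\Tr^{(q)}$. The letter $C$ denotes constants independent of
$m$.

Fix a real even $\rho_0\in C_0^\infty(]-\frac12,\frac12[)$ with integral $1$,
and put $\rho=\rho_0*\rho_0$. Throughout the paper,
\begin{equation}\label{e-f}
f(\lambda)=\int_{-1}^1\rho(t)\cos(t\lambda)\,dt .
\end{equation}
This is an even Schwartz function with $f\ge0$ and $f(0)=1$.

We use three standard facts. In the first two, $Q$ is a second order
differential operator on vector valued functions on $\R^{2n}$. It has smooth
coefficients and a positive scalar principal symbol, it is symmetric and
nonnegative on test functions, and it equals $\Delta$ outside a compact set.

\smallskip
\noindent(F1) \emph{Elliptic regularity} \cite[Ch.~5]{T}. The operator $Q$ is
self-adjoint on $H^2$, and $1+Q:H^{j+2}\to H^j$ is an isomorphism for every
$j\in\Z$.

\smallskip
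\noindent(F2) \emph{Finite propagation speed} \cite[Ch.~2]{T},
\cite[App.~D.2]{MM}. Suppose that the principal symbol of $Q$ is at most
$\abs\xi^2$. If $U$ is a smooth solution of $(\pr_t^2+Q)U=0$ on $\R\times B_2$
and $U=\pr_tU=0$ on $\{0\}\times B_1$, then $U(t,0)=0$ for $\abs t\le1$.

\smallskip
\noindent(F3) \emph{Hermite functions} \cite[Theorem 4.1.20]{MM}. Let
$b_1,\dots,b_n>0$ and $A_j=\pr_{\ol z_j}+\frac12b_jz_j$ on $\C^n$, so that
$[A_j,A_k^*]=b_j\delta_{jk}$. The functions
\[
\psi_{\nu,\nu'}=(A^*)^\nu\big(z^{\nu'}e^{-\frac12\sum_jb_j\abs{z_j}^2}\big),
\qquad\nu,\nu'\in\N_0^n,
\]
form an orthogonal basis of $L^2(\C^n)$, and
$A_j^*A_j\psi_{\nu,\nu'}=b_j\nu_j\psi_{\nu,\nu'}$. They are eigenfunctions of a
harmonic oscillator, so the expansion of a test function in this basis converges
uniformly.

\subsection{Set up and terminology}\label{s-setup}

The action is \emph{CR} if it preserves $T^{1,0}X$, and \emph{transversal} if
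$\C TX=\C T\oplus T^{1,0}X\oplus T^{0,1}X$. We call
$T^{1,0}X\oplus T^{0,1}X$ the horizontal bundle. The rigid metric on $\C TX$ is
the Hermitian extension of an invariant Riemannian metric for which the three
summands are orthogonal and $\abs T=1$. Its volume form is $dv_X$.

A rigid CR bundle has local frames whose transition matrices are CR and
annihilated by $T$. As in \cite{HH}, where $E$-valued forms are pulled back by
$e^{i\theta}$, the action is understood to be lifted to $E$ with these frames
invariant. A rigid metric on $E$ is an invariant one. Thus $S^1$ acts unitarily
on $F=T^{*0,\bullet}X\otimes E$ and commutes with
\[
D=\ddbar_b+\ddbar_b^*,\qquad \Box_b=D^2 .
\]
We fix an invariant unitary connection $\nabla$ on $F$ that preserves degrees.

Let $Z_1,\dots,Z_n$ be a local orthonormal frame of $T^{1,0}X$, and let $e_j$ be
exterior multiplication by the $(0,1)$ form dual to $\ol Z_j$. Then
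$e_je_k^*+e_k^*e_j=\delta_{jk}$, and in any local trivialization of $F$
\begin{equation}\label{e-D}
D=\sum_j(e_j\ol Z_j-e_j^*Z_j)+\text{terms of order }0 .
\end{equation}
The form $d\omega_0$ is of type $(1,1)$ and $\iota_Td\omega_0=0$. We write
$a=(a_1,\dots,a_n)$ for the eigenvalues of $\Rd$. By strong pseudoconvexity and
compactness, $a_j\ge a_0$ on $X$ for some constant $a_0>0$. We orient $X$ so
that
\begin{equation}\label{e-vol}
\frac1{n!}\Big(-\frac{d\omega_0}{2\pi}\Big)^n\wedge(-\omega_0)
=\det\Big(\frac{\Rd}{2\pi}\Big)dv_X .
\end{equation}

Let $\Omega^{0,\bullet}_m(X,E)$ be the space of smooth sections of $F$ with
$Tu=imu$. The operator $\Box_b-T^2$ is elliptic, self-adjoint and invariant, and
it equals $\Box_{b,m}+m^2$ on this space. Hence $\Box_{b,m}$ has discrete
spectrum and an orthonormal basis of smooth eigenforms, each of a single degree.
The expansion of any $u\in\Omega^{0,\bullet}_m(X,E)$ in this basis converges
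uniformly.

\section{An exact trace formula for the Kohn Laplacians}\label{s-trace}

\subsection{Traces of the Kohn Laplacians}

The main goal of this section is the following statement.

\begin{theorem}\label{t-trace}
There are $s_0>0$, a finite set $\Sigma\subset S^1$ containing $1$, and
functions $\Phi_{q,g}\in C^\infty(]-s_0,s_0[\times\R)$, $0\le q\le n$,
$g\in\Sigma$, such that for all $m\in\Z$ and $0<s<s_0$,
\begin{equation}\label{e-trace}
s^{2n}\Tr^{(q)}\big[f(s\sqrt{\Box_{b,m}})\big]
=\sum_{g\in\Sigma}g^{-m}\,\Phi_{q,g}(s,ms^2).
\end{equation}
If $g\ne1$, then $\Phi_{q,g}(0,\mu)=0$ for all $\mu$. For $\mu>0$,
\begin{equation}\label{e-lead}
\Phi_{q,1}(0,\mu)=\frac{\rk E}{2\pi}\,\mu^n\int_X\det\Big(\frac{\Rd}{2\pi}\Big)
\sum_{\abs J=q}\ \sum_{\nu\in\N_0^n}
f\big(\sqrt{\mu\,a\cdot(\nu+1_J)}\big)\,dv_X .
\end{equation}
\end{theorem}

\subsection{Trivializations on slices}\label{s-slice}

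Fix $x_0\in X$. Its stabilizer $G\subset S^1$ is finite and acts orthogonally on
$T(x_0)^\perp\cong\R^{2n}$. This action is faithful. Indeed, an element acting
trivially is an isometry of the connected manifold $X$ with trivial $1$-jet at
$x_0$. It therefore fixes every point, and some orbit is free.

By the slice theorem \cite[Ch.~VI, Sect.~2]{Br}, for a small ball
$B=B_{2\varepsilon}$ the map
\[
\Psi(e^{i\theta},y)=e^{i\theta}\circ\exp_{x_0}(y)
\]
identifies $S^1\times_GB$ with an invariant open set $\Omega\subset X$. Write
\[
\Psi^*\omega_0=-d\theta+\alpha,\qquad\Psi^*dv_X=\kappa(y)\,d\theta\,dy .
\]
The real one form $\alpha=\sum_l\alpha_l\,dy_l$ and the positive function
$\kappa$ on $B$ are $G$-invariant. The horizontal bundle is spanned by the
fields $\pr_{y_l}+\alpha_l\pr_\theta$. Projecting it to $B$ gives $TB$ a complex
structure and a metric, whose volume form is $\kappa\,dy$. This metric is
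Euclidean at $y=0$.

Put $V=F_{x_0}$, on which $G$ acts by a unitary representation $\sigma$.
Trivialize $F$ over $\exp_{x_0}(B)$ by parallel transport along the radial
geodesics. For a form $u$ of weight $m$, define
\[
\tilde u(y)=\big(2\pi\kappa(y)/\abs G\big)^{1/2}\,u(\exp_{x_0}y)\in V .
\]
The map $u\mapsto\tilde u$ is an isometry from the $L^2$ forms of weight $m$ on
$\Omega$ onto the space of $v\in L^2(B,V;dy)$ with $v(gy)=g^m\sigma(g)v(y)$ for
all $g\in G$. The orthogonal projection onto this space is
\begin{equation}\label{e-proj}
(\Pi v)(y)=\frac1{\abs G}\sum_{g\in G}g^{-m}\sigma(g)^{-1}v(gy).
\end{equation}
By \eqref{e-D} and the invariance of $D$, we have
$\widetilde{Du}=D_m\tilde u$, where
\begin{equation}\label{e-Dm}
D_m=\sum_{l=1}^{2n}c_l(y)\big(\pr_{y_l}+im\alpha_l(y)\big)+c_0(y).
\end{equation}
The coefficients $c_l$, $c_0$ are smooth and independent of $m$, and
$\sum_lc_l\pr_{y_l}=\sum_j(e_j\ol Z_j-e_j^*Z_j)$ with the $Z_j$ projected to
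$B$. Since $D$ is formally self-adjoint, so is $D_m$ with respect to $dy$; that
is,
\begin{equation}\label{e-sym}
c_l^*=-c_l\quad(l\ge1),\qquad c_0-c_0^*=\sum_l\pr_{y_l}c_l .
\end{equation}
The principal symbol of $D_m^2$ is the scalar $\sum_j\abs{\xi(Z_j)}^2$, which
equals $\frac12\abs\xi^2$ at $y=0$. We shrink $B$ so that it is at most
$\abs\xi^2$ everywhere.

We now dilate. For
$p=(y,s,\mu)\in B_\varepsilon\times\,]-\frac\varepsilon3,\frac\varepsilon3[\,\times\R$,
define an operator in the variable $w\in B_3$ by
\begin{equation}\label{e-Dp}
\mathcal D_p=\sum_lc_l(y+sw)\Big(\pr_{w_l}
+i\mu\,\frac{\alpha_l(y+sw)-\alpha_l(y)}{s}\Big)+s\,c_0(y+sw).
\end{equation}
The difference quotient extends smoothly to $s=0$, so the coefficients are
smooth in $(p,w)$. By \eqref{e-sym}, each $\mathcal D_p$ is formally
self-adjoint. Write $\alpha_y(w)=\sum_l\alpha_l(y)w_l$. For $p=(y,s,ms^2)$, the
chain rule gives
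\begin{equation}\label{e-conj}
\mathcal D_p\big[e^{ims\alpha_y(w)}v(y+sw)\big]
=s\,e^{ims\alpha_y(w)}(D_mv)(y+sw).
\end{equation}

\subsection{Local kernels on slices}

The next lemma is the analytic core of the paper.

\begin{lemma}\label{l-mean}
There is a smooth function $k(p,w)\in\End(V)$, defined for all $p$ as above and
all $w\in\R^{2n}$ and vanishing for $\abs w\ge1$, with the following property.
If $v\in C^\infty(B_3,V)$, $\lambda\ge0$ and $\mathcal D_p^2v=\lambda^2v$, then
\begin{equation}\label{e-mean}
\int k(p,w)^*v(w)\,dw=f(\lambda)\,v(0).
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi\in C_0^\infty(B_3)$ with $0\le\phi\le1$ and $\phi=1$ on $B_2$, and put
\[
Q_p=\phi\,\mathcal D_p^2\,\phi+(1-\phi)\Delta(1-\phi).
\]
This operator satisfies the hypotheses of (F1) and (F2), and it equals
$\mathcal D_p^2$ on $B_2$.

We first show that the kernel of $f(\sqrt{Q_p})$ is smooth jointly in $p$ and
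the space variables. Inversion of bounded operators is a smooth map. So by (F1),
$R_p=(1+Q_p)^{-1}:H^j\to H^{j+2}$ is smooth in $p$ in operator norm, for every
$j$. Fix $r\ge1$. Since $f$ is even and Schwartz, the function
$x^{-2r}f(\sqrt{x^{-1}-1})$ on $]0,1]$ extends to some
$\eta\in C_0^\infty(\R)$. Then
\[
f(\sqrt{Q_p})=R_p^r\,\eta(R_p)\,R_p^r,\qquad
\eta(R_p)=\frac1{2\pi}\int\hat\eta(t)\,e^{itR_p}\,dt .
\]
The operators $R_p$ are bounded and self-adjoint on $L^2$, and Duhamel's formula
reads
\[
\pr_pe^{itR_p}=i\int_0^te^{i(t-t')R_p}(\pr_pR_p)\,e^{it'R_p}\,dt' .
\]
Iterating it, we see that the $p$-derivatives of order $j$ of $e^{itR_p}$ have
norm $O((1+\abs t)^j)$, locally uniformly in $p$. Hence $\eta(R_p)$ is smooth in
$p$ as an operator on $L^2$, and $f(\sqrt{Q_p}):H^{-2r}\to H^{2r}$ is smooth in
$p$. The map $w\mapsto\delta_w\in H^{-2r}$ is of class $C^j$ when $2r>n+j$.
Since $r$ is arbitrary, the kernel $f(\sqrt{Q_p})(w',w)$ is smooth in
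$(p,w',w)$.

Define $k$ by $k(p,w)^*=f(\sqrt{Q_p})(0,w)$. For a test function $v_0$, the
function $U(t,\cdot)=\cos(t\sqrt{Q_p})v_0$ is a smooth solution of
$(\pr_t^2+Q_p)U=0$ with initial data $(v_0,0)$. By \eqref{e-f},
\[
\int k(p,w)^*v_0(w)\,dw=\int_{-1}^1\rho(t)\,U(t,0)\,dt .
\]
If $v_0=0$ on $B_1$, the right side vanishes by (F2). Hence $k=0$ for
$\abs w\ge1$. Now take $v_0=\phi v$. Then $U$ and $\cos(t\lambda)v$ solve the
same equation on $\R\times B_2$ with the same initial data. By (F2),
$U(t,0)=\cos(t\lambda)v(0)$ for $\abs t\le1$, and \eqref{e-mean} follows.
\end{proof}

\begin{lemma}\label{l-landau}
For $\mu>0$ and $p=(y,0,\mu)$, with $a$ evaluated at $\exp_{x_0}y$,
\[
\Tr^{(q)}k(p,0)=\kappa(y)\rk E\,\prod_{j=1}^n\frac{\mu a_j}{2\pi}\,
\sum_{\abs J=q}\ \sum_{\nu\in\N_0^n}f\big(\sqrt{\mu\,a\cdot(\nu+1_J)}\big).
\]
\end{lemma}

\begin{proof}
Choose the $Z_j$ to diagonalize $\Rd$ at this point. Take linear complex
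coordinates $z$ on the $w$-space with $\pr_{z_j}=Z_j(y)$. Then
\[
\prod_ji\,dz_j\wedge d\ol z_j=\kappa(y)\,dw,\qquad
i\,d\alpha(y)=\sum_ja_j\,dz_j\wedge d\ol z_j .
\]
At $s=0$, the difference quotients in \eqref{e-Dp} are the components of a real
one form $\beta$ with linear coefficients and $d\beta=d\alpha(y)$. So $\beta$
differs from $\frac1{2i}\sum_ja_j(z_j\,d\ol z_j-\ol z_j\,dz_j)$ by the
differential of a real quadratic form $\gamma$. Conjugation by $e^{i\mu\gamma}$
is unitary and does not change values at $0$. After this conjugation, in the
notation of (F3) with $b_j=\mu a_j$,
\[
\mathcal D_p=\sum_j(e_jA_j+e_j^*A_j^*),\qquad
\mathcal D_p^2=\sum_j(A_j^*A_j+b_j\,e_je_j^*).
\]
The products of the $\psi_{\nu,\nu'}$ with the basic $(0,\abs J)$ forms of
multi-index $J$ and with an orthonormal basis of the fiber of $E$ form an
orthogonal basis of eigenfunctions. The eigenvalues are $b\cdot(\nu+1_J)$.

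Denote these eigenfunctions, normalized in $L^2(dw)$, by $v_i$, and the
eigenvalues by $\lambda_i^2$. Expand the columns of $k(p,\cdot)$ in this basis.
Formula \eqref{e-mean} gives the coefficients, and evaluation at $0$ yields
\[
k(p,0)=\sum_if(\lambda_i)\,v_i(0)v_i(0)^* .
\]
Now $\psi_{\nu,\nu'}(0)=0$ unless $\nu'=\nu$, and
$\abs{\psi_{\nu,\nu}(0)}=\nu!$. The commutation relations and a Gaussian
integral give
\[
\int\abs{\psi_{\nu,\nu}}^2\kappa(y)\,dw
=\prod_j\nu_j!\,b_j^{\nu_j}\cdot\frac{2\pi\,\nu_j!}{b_j^{\nu_j+1}}
=(\nu!)^2\prod_j\frac{2\pi}{b_j}.
\]
Thus each pair $(\nu,J)$ contributes with weight
$\kappa(y)\rk E\prod_j(b_j/2\pi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-trace}}

Let $(u_j)$ be an orthonormal basis of eigenforms of $\Box_{b,m}$, with degrees
$q_j$ and eigenvalues $\lambda_j^2$. We work on one slice. Let
$y\in B_\varepsilon$, $0<s<\varepsilon/3$ and $p=(y,s,ms^2)$. Define
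$K_y\in C_0^\infty(B,\End(V))$ by
\[
K_y(y+sw)=s^{-2n}e^{-ims\alpha_y(w)}k(p,w).
\]
Since $D_m^2\tilde u_j=\lambda_j^2\tilde u_j$, \eqref{e-conj} and
Lemma~\ref{l-mean} give
\[
\int_BK_y^*\,\tilde u_j=f(s\lambda_j)\,\tilde u_j(y).
\]
For $\xi\in V$, we have $\Pi K_y\xi=\tilde u$ for a smooth form $u$ of weight
$m$ with compact support in $\Omega$. Its coefficients are
\[
(u\,|\,u_j)=(\Pi K_y\xi\,|\,\tilde u_j)=(K_y\xi\,|\,\tilde u_j)
=f(s\lambda_j)\,\tilde u_j(y)^*\xi .
\]
The expansion of $u$ converges uniformly, so we may evaluate it at $y$:
\begin{equation}\label{e-pretrace}
\sum_jf(s\lambda_j)\,\tilde u_j(y)\tilde u_j(y)^*=(\Pi K_y)(y).
\end{equation}

Let $\chi\ge0$ be an invariant smooth function with compact support in
$\Psi(S^1\times B_\varepsilon)$, regarded also as a function on $B$. Take
$\Tr^{(q)}$ in \eqref{e-pretrace} and integrate against $\chi$. All terms on the
left are nonnegative, so \eqref{e-proj} gives
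\begin{equation}\label{e-local}
s^{2n}\sum_{q_j=q}f(s\lambda_j)\int_X\chi\abs{u_j}^2dv_X
=\frac1{\abs G}\sum_{g\in G}g^{-m}I_g(s,ms^2),
\end{equation}
where, for $s>0$ and $\mu\in\R$,
\[
I_g(s,\mu)=\int\chi(y)\,e^{-i\mu s^{-2}\alpha_y(gy-y)}
\Tr^{(q)}\Big[\sigma(g)^{-1}k\Big(y,s,\mu,\frac{gy-y}s\Big)\Big]dy .
\]

We claim that $I_g$ extends smoothly to $\abs s<\varepsilon/3$. Split $\R^{2n}$
into the fixed space of $g$ and its orthogonal complement, of dimension $d_g$.
Substitute $y=y'+sy''$ accordingly, so that $(gy-y)/s=(g-1)y''$. Since
$g^*\alpha=\alpha$ and $gy'=y'$, we have $\alpha_{y'}((g-1)y'')=0$. Therefore
\[
\tau(y',y'',s)=s^{-1}\alpha_{y'+sy''}\big((g-1)y''\big)
\]
is smooth across $s=0$, and
\[
I_g(s,\mu)=s^{d_g}\iint\chi(y'+sy'')\,e^{-i\mu\tau}
\Tr^{(q)}\big[\sigma(g)^{-1}k\big(y'+sy'',s,\mu,(g-1)y''\big)\big]dy'dy'' .
\]
The integrand is smooth in all variables. It vanishes outside the set
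$\abs{y'}\le\varepsilon$, $\abs{(g-1)y''}\le1$, which is compact because $g-1$
is injective on the complement. This proves the claim.

If $g\ne1$, then $d_g>0$ by faithfulness, so $I_g(0,\mu)=0$. For $g=1$ we have
$I_1(0,\mu)=\int\chi(y)\Tr^{(q)}k(y,0,\mu,0)\,dy$, which is computed by
Lemma~\ref{l-landau}. Note that
$\abs G^{-1}\int_B\varphi\kappa\,dy=(2\pi)^{-1}\int_\Omega\varphi\,dv_X$ for
invariant functions $\varphi$. Finally, cover $X$ by finitely many sets
$\Psi(S^1\times B_\varepsilon)$ and sum \eqref{e-local} over a subordinate
invariant partition of unity. This gives the theorem, with $\Sigma$ the union of
the groups $G$ and $s_0$ the smallest of the numbers $\varepsilon/3$. \qed

\subsection{Spectral gap and eigenvalue bounds}

Let $\ell_1\le\ell_2\le\cdots$ be the eigenvalues of $\frac1m\Box_{b,m}$ on
forms of positive degree, repeated according to multiplicity.

\begin{lemma}\label{l-gap}
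There are $c>0$ and $m_0$ such that, for all $m\ge m_0$ and $j\ge1$,
\begin{equation}\label{e-gap}
\ell_j\ge c\max\{1,\,j^{1/n}/m\}.
\end{equation}
In particular, $\sum_j\ell_j^{-n-1}\le Cm^n$.
\end{lemma}

\begin{proof}
Put $R_{kj}=i\,d\omega_0(Z_k,\ol Z_j)$. Modulo horizontal fields,
$[Z_k,\ol Z_j]\equiv-iR_{kj}T$ and $[Z_k,Z_j]\equiv0$. Squaring \eqref{e-D}
therefore gives the Bochner formula
\[
\Box_b=(\nabla^{0,1})^*\nabla^{0,1}-i\Lambda T+P,\qquad
\Lambda=\sum_{j,k}R_{kj}\,e_je_k^* .
\]
Here $\nabla^{0,1}$ is the restriction of $\nabla$ to $T^{0,1}X$, and $P$ is a
first order operator that differentiates only in horizontal directions.
Integrating by parts the terms of $P$ that contain some $Z_j$, we get
$\abs{(Pu\,|\,u)}\le C\norm u(\norm{\nabla^{0,1}u}+\norm u)$. The eigenvalues of
$\Lambda$ in degree $q$ are the sums $a\cdot1_J$ with $\abs J=q$. So for $u$ of
weight $m>0$ and positive degree,
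\[
(\Box_bu\,|\,u)\ge\norm{\nabla^{0,1}u}^2+a_0m\norm u^2-\abs{(Pu\,|\,u)}
\ge(a_0m-C)\norm u^2 .
\]
Hence $\ell_j\ge a_0/2$ for large $m$.

Choose $\delta>0$ with $f\ge\frac12$ on $[0,\delta]$, and put
$s=\delta/\sqrt{m\ell_j}$. For $m$ large, independently of $j$, the point
$(s,ms^2)$ lies in the compact set $[0,s_0/2]\times[0,2\delta^2/a_0]$. Since
$f\ge0$, \eqref{e-trace} gives
\[
j/2\le\Tr\big[f(s\sqrt{\Box_{b,m}})\big]\le Cs^{-2n}
=C\delta^{-2n}(m\ell_j)^n .
\]
This proves \eqref{e-gap}. The last assertion follows by splitting the sum at
$j=m^n$.
\end{proof}

\section{Analytic torsion in terms of the test function}\label{s-mellin}

\subsection{Mellin transformation}

For $\re z>0$ put $\Gamma_f(z)=2\int_0^\infty f(t)t^{2z-1}dt$. Then
\begin{equation}\label{e-power}
2\int_0^\infty f(t\sqrt\ell)\,t^{2z-1}dt=\Gamma_f(z)\,\ell^{-z},\qquad\ell>0 .
\end{equation}
Integration by parts gives $z\Gamma_f(z)=-\int_0^\infty f'(t)t^{2z}dt$. This
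function is holomorphic for $\re z>-\frac12$ and equals $1$ at $z=0$.

Let $h$ be continuous on $[0,\infty[$, smooth on $[0,1]$, and $O(t^{-2})$ as
$t\to\infty$. Define
\[
M_f[h](z)=\frac2{\Gamma_f(z)}\int_0^\infty h(t)\,t^{2z-2n-1}dt,
\qquad n<\re z<n+1 .
\]

\begin{lemma}\label{l-mellin}
The function $M_f[h]$ continues meromorphically to $-\frac12<\re z<n+1$ and is
holomorphic at $0$. With $\norm h$ the norm of $h$ in $C^{2n+1}([0,1])$ and $C$
independent of $h$,
\[
\abs{M_f[h](0)}\le C\norm h,\qquad
\abs{M_f[h]'(0)}\le C\norm h+C\int_1^\infty\abs{h(t)}\,t^{-2n-1}dt .
\]
\end{lemma}

\begin{proof}
Let $\tau_j=h^{(j)}(0)/j!$ and $r(t)=h(t)-\sum_{j=0}^{2n}\tau_jt^j$, so that
$\abs{r(t)}\le\norm h\,t^{2n+1}$ on $[0,1]$. Then
$z\Gamma_f(z)M_f[h](z)=\tau_{2n}+2zI(z)$, where
\[
I(z)=\sum_{j=0}^{2n-1}\frac{\tau_j}{2z-2n+j}
+\int_0^1r(t)\,t^{2z-2n-1}dt+\int_1^\infty h(t)\,t^{2z-2n-1}dt .
\]
The function $I$ is meromorphic in the stated strip and holomorphic at $0$. Thus
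$M_f[h](0)=\tau_{2n}$, and $M_f[h]'(0)$ is $2I(0)$ plus a constant multiple of
$\tau_{2n}$.
\end{proof}

\subsection{The Fourier components of the analytic torsion}

Let $m\ge m_0$, with $m_0$ enlarged so that $s_0\sqrt{m_0}>1$. For $t>0$ put
\[
h_m(t)=-t^{2n}m^{-n}\STr\Big[Nf\big(t\sqrt{\Box_{b,m}/m}\big)\Big].
\]
Theorem~\ref{t-trace} with $s=t/\sqrt m$ says that
\begin{equation}\label{e-hm}
h_m(t)=-\sum_{q=0}^n(-1)^qq\sum_{g\in\Sigma}g^{-m}\,
\Phi_{q,g}\big(t/\sqrt m,\,t^2\big),\qquad0<t<s_0\sqrt m .
\end{equation}
In particular, $h_m$ extends smoothly to $t=0$.

Only forms of positive degree contribute to $h_m$ and to \eqref{e-theta},
because $N=0$ in degree $0$. Since $f(\lambda)\le C\lambda^{-2n-2}$ for
$\lambda>0$, Lemma~\ref{l-gap} gives
\begin{equation}\label{e-dom}
\abs{h_m(t)}\le Ct^{-2}m^{-n}\sum_j\ell_j^{-n-1}\le Ct^{-2},\qquad t>0 .
\end{equation}
By \eqref{e-gap}, the series \eqref{e-theta} converges absolutely for $\re z>n$.
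Applying \eqref{e-power} to each $\ell_j$, we obtain
\begin{equation}\label{e-zeta}
\theta_{b,m}(z)=m^{n-z}M_f[h_m](z),\qquad n<\re z<n+1 .
\end{equation}
By Lemma~\ref{l-mellin}, the right side provides the meromorphic continuation of
$\theta_{b,m}$ to a neighborhood of $0$, and $\theta_{b,m}$ is regular at $0$.

\section{The asymptotics of the analytic torsion}\label{s-asymp}

Define the smooth function
\[
h_\infty(t)=-\sum_{q=0}^n(-1)^qq\,\Phi_{q,1}(0,t^2),\qquad t\ge0 .
\]
The $\Phi_{q,g}$ are smooth, $\Phi_{q,g}(0,\cdot)=0$ for $g\ne1$, and
$\abs{g^{-m}}=1$. Hence \eqref{e-hm} implies
\begin{equation}\label{e-rate}
h_m-h_\infty=O(m^{-1/2})\quad\text{in }C^{2n+1}([0,t_0]),
\text{ for every }t_0>0 .
\end{equation}
In particular, $h_\infty$ also satisfies \eqref{e-dom}.

\begin{lemma}\label{l-limit}
With $\zeta$ the Riemann zeta function,
\[
M_f[h_\infty](z)=\frac{\rk E}{2\pi}\,\zeta(z)
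\int_X\det\Big(\frac{\Rd}{2\pi}\Big)\sum_{j=1}^na_j^{-z}\,dv_X .
\]
\end{lemma}

\begin{proof}
Insert \eqref{e-lead} into the definition of $h_\infty$. A multi-index with
support $S\subset\{1,\dots,n\}$ can be written as $\nu+1_J$ exactly once for
each $J\subset S$. Its total weight is therefore
\[
-\sum_{J\subset S}(-1)^{\abs J}\abs J=\frac d{dx}(1+x)^{\abs S}\Big|_{x=-1},
\]
which is $1$ if $\abs S=1$ and $0$ otherwise. Hence, for $t>0$,
\[
h_\infty(t)=\frac{\rk E}{2\pi}\,t^{2n}\int_X\det\Big(\frac{\Rd}{2\pi}\Big)
\sum_{j=1}^n\sum_{k=1}^\infty f\big(t\sqrt{ka_j}\big)\,dv_X .
\]
For $n<\re z<n+1$ the lemma now follows from \eqref{e-power}, and it extends by
analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Put $\epsilon_m=M_f[h_m-h_\infty]$. By \eqref{e-rate}, \eqref{e-dom} and
dominated convergence, $\int_1^\infty\abs{h_m-h_\infty}\,t^{-2n-1}dt\to0$. So
Lemma~\ref{l-mellin} and \eqref{e-rate} give
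\[
\epsilon_m(0)=O(m^{-1/2}),\qquad\epsilon_m'(0)=o(1).
\]
By \eqref{e-zeta} and Lemma~\ref{l-limit},
\[
m^{-n}\theta_{b,m}(z)=\frac{\rk E}{2\pi}\int_X\det\Big(\frac{\Rd}{2\pi}\Big)
\sum_{j=1}^n\zeta(z)(ma_j)^{-z}\,dv_X+m^{-z}\epsilon_m(z).
\]
The derivative of the last term at $0$ is
$\epsilon_m'(0)-\epsilon_m(0)\log m=o(1)$. Since $\zeta(0)=-\frac12$ and
$\zeta'(0)=-\frac12\log(2\pi)$, the derivative of $\zeta(z)(ma_j)^{-z}$ at $0$
is $\frac12\log(ma_j/2\pi)$. Therefore
\[
\theta_{b,m}'(0)=\frac{\rk E}{4\pi}\,m^n\int_X
\log\det\Big(\frac{m\Rd}{2\pi}\Big)\det\Big(\frac{\Rd}{2\pi}\Big)dv_X+o(m^n).
\]
By \eqref{e-vol}, this is \eqref{e-main}.
\end{proof}

The case of a free action gives the theorem of Bismut and Vasserot.

\begin{corollary}[{\cite[Theorem 8]{BV}}]
Let $M$ be a compact connected Hermitian manifold of complex dimension $n$. Let
$L$ be a Hermitian holomorphic line bundle on $M$ with positive curvature $R^L$,
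and let $\dot R^L$ be the corresponding endomorphism of $T^{1,0}M$. Let $W$ be a
Hermitian holomorphic vector bundle on $M$, and define $\theta_m$ by
\eqref{e-theta} for the Kodaira Laplacian of $L^m\otimes W$. As $m\to+\infty$,
\[
\theta_m'(0)=\frac{\rk W}2\int_M\log\det\Big(\frac{m\dot R^L}{2\pi}\Big)\,
e^{m\frac i{2\pi}R^L}+o(m^n).
\]
\end{corollary}

\begin{proof}
Let $\pi:X\to M$ be the unit circle bundle of $L^*$ and let $E=\pi^*W$, with the
lifted metrics. Then $\Box_{b,m}$ is unitarily equivalent to the Kodaira
Laplacian of $L^m\otimes W$, and $-d\omega_0=i\pi^*R^L$. In \eqref{e-main},
integrate over the fibers, on each of which $-\omega_0$ has integral $2\pi$.
\end{proof}

\end{document}
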